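\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\dloc}{\delta_{\mathrm{loc}}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\rad}{rad}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The Sharp Leading Constant for Local Gromov Hyperbolicity\\
of the Kobayashi Metric at Convex Points of Finite Type}
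\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For even $M$, let $\mathfrak H(M)$ be the supremum, over all dimensions, of
the local Gromov hyperbolicity constants of the Kobayashi distance at smooth
convex boundary points of D'Angelo type at most $M$. Lou, Qiao, Wang and Zhong
showed that $\frac{\log2}{2}M\le\mathfrak H(M)<36M$. We prove
\[
(M-1)\log 2\le \mathfrak H(M)<M+\tfrac12\log M+1
\qquad\text{and}\qquad
\lim_{M\to\infty}\frac{\mathfrak H(M)}{M}=1 .
\]
The upper bound comes from a Chebyshev inequality for holomorphic discs. The
matching examples are built from convex polynomials that are power sums of
roots. We also show that the asymptotic upper curvature near such a point is
at most $-4/M^2$, and that this value is attained.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

Near a sufficiently nondegenerate boundary point, the Kobayashi distance
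$K_\Omega$ of a domain $\Omega\subset\C^n$ behaves like a distance of negative
curvature. Gromov's four-point condition measures this behavior by one number,
the hyperbolicity constant. This paper concerns the rate at which that number
can grow as the boundary becomes flatter.

Balogh and Bonk \cite{BB} proved that bounded strongly pseudoconvex domains
are Gromov hyperbolic. For smoothly bounded convex domains, Zimmer
\cite{Zimmer} showed that hyperbolicity is equivalent to finite D'Angelo type.
Other approaches to the convex case are due to H.~Wang \cite{Wang}, T.~Wang
and Zimmer \cite{WZ}, and Guo and H.~Wang \cite{GW}. Fiacchi \cite{Fiacchi}
handled pseudoconvex domains of finite type in $\C^2$, and Sarkar
\cite{Sarkar} recently extended Zimmer's equivalence to $\C$-convex domains.
The constants in these results depend on the domain.

Uniform bounds were found by Lou, Qiao, Wang and Zhong \cite{LQWZ}. They
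showed that the type does not control the global hyperbolicity constant
$\delta(\Omega,K_\Omega)$, and introduced the local constant
\[
\dloc(\Omega,p)=\inf_{V\ni p}\delta\bigl(\Omega\cap V,K_\Omega|_{\Omega\cap V}\bigr),
\qquad p\in\partial\Omega,
\]
the infimum being over Euclidean neighborhoods of $p$. For even $M\ge2$, let
$\mathfrak H_n(M)$ be the supremum of $\dloc(\Omega,p)$ over Kobayashi
hyperbolic domains $\Omega\subset\C^n$ that are smooth and convex near $p$ and
have type at most $M$ at $p$. Put $\mathfrak H(M)=\sup_{n\ge2}\mathfrak H_n(M)$.
The main theorem of \cite{LQWZ} states that
\[
\frac{\log2}{2}M\le\mathfrak H_n(M)\le\mathfrak H(M)<36M .
\]
To our knowledge these are the best bounds available. They differ by a factor
of more than $100$. We improve both and determine the asymptotics of
$\mathfrak H$.

\begin{theorem}\label{thm:main}
For every even $M\ge2$,
\[
(M-1)\log2\le\mathfrak H(M)<M+\tfrac12\log M+1 .
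\]
Moreover, $\mathfrak H(M)/M\to1$ as $M\to\infty$ through even integers.
\end{theorem}

The upper bound in \cite{LQWZ} passes through a comparison of $K_\Omega$ with
a model function. We work instead with $K_\Omega$ itself. Write $d(x)$ for the
Euclidean distance from $x$ to $\partial\Omega$, and set
\begin{equation}\label{eq:R}
R(x,y)=e^{K_\Omega(x,y)}\sqrt{d(x)d(y)},
\qquad
q_M=M+\tfrac12\log(2M)+\tfrac\pi2-1 .
\end{equation}
Note that $q_M<M+\frac12\log M+1$.

\begin{theorem}\label{thm:upper}
Let $\Omega\subset\C^n$ be a convex domain containing no complex line, whose
boundary is smooth near $p$ and has type at most $M$ at $p$. Then
\[
R(x,z)\le e^{q_M+o(1)}\max\{R(x,y),R(y,z)\}
\qquad\text{as }x,y,z\to p .
\]
Consequently $\dloc(\Omega,p)\le q_M$.
\end{theorem}

The use of Chebyshev's extremal inequality in this problem is due to
\cite{LQWZ}, where it is applied along complex affine lines. We apply it to
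the chords of an arbitrary holomorphic disc, which avoids any loss of a
constant factor in the infinitesimal metric. The coefficient of $M$ then
appears as the integral $\int_0^\infty(1+\cosh t)^{-1}\dd t=1$. The next
theorem shows that this coefficient cannot be lowered.

\begin{theorem}\label{thm:lower}
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all $n\ge3$ and all even $M\ge2$, one has
$\mathfrak H_n(M)\ge(M-1)\log2$.
\item For every $\eps>0$ there is a dimension $n$ such that
$\mathfrak H_n(M)\ge(1-\eps)M$ for all sufficiently large even $M$.
\end{enumerate}
\end{theorem}

Part (a) uses the tube domains of \cite{LQWZ} with a different quadruple of
points. Part (b) requires new domains, in which Chebyshev's inequality is
nearly an equality at every stage of the proof of Theorem~\ref{thm:upper}.
Their dimension depends on $\eps$. We do not determine the leading constant in
a fixed dimension; for $n\ge3$, our results place all limit points of
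$\mathfrak H_n(M)/M$ in $[\log2,1]$.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} lists the known results that we use.
Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}.
Section~\ref{sec:poly} constructs convex polynomials with prescribed growth,
and Section~\ref{sec:lower} uses them to prove Theorems~\ref{thm:lower}
and~\ref{thm:main}. Section~\ref{sec:app} gives the optimal bound for the
asymptotic upper curvature.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\D$ for the unit disc and $\HH$ for the right half-plane. For
$x\in\Omega$ and $v\ne0$, let $d(x;v)$ be the distance from $x$ to
$\partial\Omega\cap(x+\C v)$. The signed distance to $\partial\Omega$,
negative inside, is denoted by $\rho$. It is convex when $\Omega$ is convex,
and smooth near a smooth boundary point; see \cite[Section~2.2]{LQWZ} for
references. Near such a point, $\nu(x)=-\nabla\rho(x)$ is the inner unit
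normal at the boundary point nearest to $x$.

A convex domain is \emph{$\C$-proper} if it contains no complex affine line.
For a real function $P$ on $\C^N$ we put
\[
\Omega_P=\{(w,Z)\in\C\times\C^N:\Re w>P(Z)\}.
\]
The integer $M$ is always even. The constant $C$ may change from line to line.

\subsection{The Kobayashi metric}

The infinitesimal metric $k_\Omega$ is normalized by $k_\D(0;1)=1$. Thus
$k_\HH(w;1)=1/(2\Re w)$, and the metric of the strip $\{|\Re\zeta|<1\}$ equals
$\frac\pi4|\dd\zeta|$ on the imaginary axis. Holomorphic maps do not increase
$k$ or $K$. The distance on a product is the maximum of the distances on the
factors. We need the following standard facts.

\begin{lemma}\label{lem:standard}
Let $\Omega$ be a $\C$-proper convex domain.
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(\cite{Lempert,BS})} Each $k_\Omega(x;\cdot)$ is a norm. If
$k_\Omega(x;v)\le1$, there is a holomorphic $f:\D\to\Omega$ with $f(0)=x$ and
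$f'(0)=v$. Any two points are joined by a smooth unit-speed geodesic.
\item \textup{(\cite{Graham})}
$|v|/(2d(x;v))\le k_\Omega(x;v)\le|v|/d(x;v)$.
\item \textup{(\cite{NTr})} $K_\Omega(x,y)\ge\frac12|\log(d(x)/d(y))|$.
\item \textup{(\cite[Theorem~4.1]{Zimmer})} If $\C$-proper convex domains
$\Omega_j$ converge to $\Omega$ in the local Hausdorff topology, then
$K_{\Omega_j}\to K_\Omega$ locally uniformly.
\end{enumerate}
\end{lemma}

\subsection{Finite type and Chebyshev polynomials}

At a smooth convex boundary point, the D'Angelo type equals the largest order
of contact of a complex affine line with the boundary \cite{McNeal}.

The Chebyshev polynomial $T_M$ satisfies $T_M(\cosh t)=\cosh Mt$, so
$A^M\le T_M(A)\le(2A)^M$ for $A\ge1$. Every real polynomial $Q$ of degree at
most $M$ satisfies Chebyshev's inequality \cite{Rivlin}
\begin{equation}\label{eq:cheb}
|Q(A)|\le T_M(A)\max_{[-1,1]}|Q|,\qquad A\ge1 .
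\end{equation}

\subsection{Global and local hyperbolicity constants}

The hyperbolicity constant $\delta(X,K)$ of a metric space is the supremum of
\[
\tfrac12\bigl(K_{12}+K_{34}-\max\{K_{13}+K_{24},\,K_{14}+K_{23}\}\bigr),
\qquad K_{jk}=K(x_j,x_k),
\]
over all $x_1,\dots,x_4\in X$. We abbreviate $\delta(\Omega,K_\Omega)$ to
$\delta(\Omega)$.

Suppose that $\Omega$ is smooth and convex near $p$ and has type at most $M$
at $p$. Nikolov and Thomas \cite[Theorem~1.1]{NTh} proved that, for a small
ball $U$ centered at $p$,
\[
0\le K_{\Omega\cap U}(x,y)-K_\Omega(x,y)\le C|x-y|^{1/M}
\qquad\text{for $x,y\in\Omega$ near $p$}.
\]
As noted in \cite{LQWZ}, this gives $\dloc(\Omega,p)=\dloc(\Omega\cap U,p)$.
Hence it suffices to consider $\C$-proper convex domains in the definition of
$\mathfrak H(M)$.

\section{Lifting of holomorphic discs and local Gromov hyperbolicity}
\label{sec:upper}

In this section $\Omega$ and $p$ are as in Theorem~\ref{thm:upper}, and we
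write $K=K_\Omega$ and $k=k_\Omega$. Constants and neighborhoods may depend on
$\Omega$, $p$ and $M$.

\subsection{Geodesics near the boundary point}

We begin with a well-known consequence of finite type.

\begin{lemma}\label{lem:size}
For $x\in\Omega$ near $p$ and $v\in\C^n$, one has
$|v|\le Cd(x)^{1/M}k(x;v)$.
\end{lemma}

\begin{proof}
Let $|v|=1$ and $F(\zeta)=\rho(x+\zeta v)-\rho(x)$. For $x=p$, some Taylor
coefficient of $F$ of order at most $M$ is nonzero. By compactness, the
largest modulus of such a coefficient is bounded below, uniformly in $v$ and
in $x$ near $p$. Taylor's formula gives $a,r_0>0$ with
$\max_{|\zeta|\le r}|F|\ge ar^M$ for $r\le r_0$. If $r\le d(x;v)$, then
$F\le d(x)$ on this disc. Since $F(\zeta)+F(-\zeta)\ge0$, also $|F|\le d(x)$
there. Thus $d(x;v)\le Cd(x)^{1/M}$ once $d(x)<ar_0^M$, and
Lemma~\ref{lem:standard}(b) applies.
\end{proof}

Along a unit-speed geodesic $\gamma$ starting at $x$ we have
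$d(\gamma(t))\le d(x)e^{2t}$. Integrating Lemma~\ref{lem:size} up to the first
exit from the neighborhood where it holds, we obtain
\begin{equation}\label{eq:ball}
K(x,y)\le t\quad\Longrightarrow\quad|x-y|\le C\bigl(d(x)e^{2t}\bigr)^{1/M},
\end{equation}
provided that $x$ is near $p$ and $d(x)e^{2t}$ is small. Comparison with an
interior tangent ball of fixed radius gives
\begin{equation}\label{eq:normal}
K(x,x+H\nu(x))\le\tfrac12\log\bigl(1+H/d(x)\bigr)+CH
\end{equation}
for $x$ near $p$ and small $H>0$.

\begin{lemma}\label{lem:geodesic}
One has $R(x,y)\ge\max\{d(x),d(y)\}$, and $R(x,y)\to0$ as $x,y\to p$. Let
$x,y$ be near $p$, let $\gamma:[0,L]\to\Omega$ be a unit-speed geodesic from
$x$ to $y$, and let $R\ge R(x,y)$ be small. With $t_0=\frac12\log(R/d(x))$,
\begin{equation}\label{eq:tent}
d(\gamma(t))\le Re^{-2|t-t_0|},
\qquad
|\gamma(t)-x|\le C\min\{R,\,d(x)e^{2t}\}^{1/M}.
\end{equation}
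\end{lemma}

\begin{proof}
The first assertion is Lemma~\ref{lem:standard}(c). Put
$H=\max\{|x-y|,d(x),d(y)\}$. The segment from $x+H\nu(x)$ to $y+H\nu(y)$ has
Euclidean length at most $3H$, and $d\ge H$ on it by concavity. Its Kobayashi
length is therefore at most $3$, and \eqref{eq:normal} gives $R(x,y)\le CH$.

Next, $d(\gamma(t))\le\min\{d(x)e^{2t},d(y)e^{2(L-t)}\}$ and
$d(y)e^{2L}\le R^2/d(x)$. This is the first inequality in \eqref{eq:tent}. The
second follows by integrating Lemma~\ref{lem:size} as above.
\end{proof}

\subsection{A Chebyshev estimate for holomorphic discs}

The next lemma says that a curve translated into the domain may be traversed
$A$ times faster, while the height of the translation keeps growing at almost
the maximal rate.

\begin{lemma}\label{lem:lift}
Fix $\theta\in[0,1)$ and $C_1>0$. The following holds for all $x\in\Omega$
sufficiently near $p$ and all sufficiently small $H>0$. Let $\nn$ be a unit
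vector, $A\ge1$ and $v\in\C^n$, and suppose that
\[
d(x)\le H,\qquad|\nn-\nu(x)|\le C_1H^{1/M},\qquad
(T_M(A)-1)\,d(x)\le\theta H,\qquad k(x;v)\le1 .
\]
Then
\[
k\bigl(x+H\nn;\ Av+2(1-\theta)H\nn\bigr)\le1+2H^{1/(4M)} .
\]
\end{lemma}

\begin{proof}
The constants below do not depend on $x,H,\nn,A,v$. Choose $f:\D\to\Omega$
with $f(0)=x$ and $f'(0)=v$. Let $\ell(z)=d(x)+\langle z-x,\nu(x)\rangle$,
with the Hermitian product. Then $\Re\ell$ is the distance to a supporting
hyperplane, so $\Re\ell\ge d$ on $\Omega$. Define holomorphic maps on $\D$ by
\begin{align*}
g_t(\zeta)&=\tfrac{1+t}2f(\zeta)+\tfrac{1-t}2f(-\zeta)\quad(t\in\R),
\qquad\lambda=\ell\circ g_0,\\
\omega(\zeta)&=(T_M(A)-1)\bigl(\lambda(\zeta)-d(x)\bigr)+\theta H
+(1-\theta)H\frac{1+\zeta}{1-\zeta}.
\end{align*}
The function $\lambda$ is even and $\lambda(0)=d(x)$. Hence $F=g_A+\omega\nn$
satisfies $F(0)=x+H\nn$ and $F'(0)=Av+2(1-\theta)H\nn$. Put
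$\beta=H^{1/(4M)}$. It suffices to show that $F(\zeta)\in\Omega$ for
$|\zeta|\le1-\beta$. Fix such a $\zeta$ and omit it from the notation.

By \eqref{eq:ball}, $|g_t-x|\le C(d(x)/\beta)^{1/M}$ for $|t|\le1$. Since
$A^Md(x)\le T_M(A)d(x)\le2H$, we also have $|g_A-x|\le C(H/\beta)^{1/M}$.
For $|t|\le1$ the point $g_t$ lies in $\Omega$, and
\[
0<-\rho(g_t)\le\Re\ell(g_t)\le\Re\ell(g_1)+\Re\ell(g_{-1})=2\Re\lambda .
\]
Let $\rho_x$ be the Taylor polynomial of $\rho$ of degree $M$ at $x$. It
follows that
\[
|\rho_x(g_t)+\Re\lambda|\le\Re\lambda+C(d(x)/\beta)^{1+1/M},\qquad|t|\le1 .
\]
Applying \eqref{eq:cheb} to this polynomial in $t$, and then Taylor's formula
at $g_A$, we get
\[
\rho(g_A)\le(T_M(A)-1)\Re\lambda+C(H/\beta)^{1+1/M}.
\]
The Schwarz lemma gives $|\lambda|\le2d(x)/\beta$, so
$|\omega|\le CH/\beta$. The hypothesis on $A$ gives
\[
\Re\omega\ge(T_M(A)-1)\Re\lambda+\tfrac12(1-\theta)H\beta .
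\]
On the segment from $g_A$ to $F$, the gradient of $\rho$ differs from $-\nn$
by at most $C(H/\beta)^{1/M}$. Therefore
\[
\rho(F)\le\rho(g_A)-\Re\omega+C(H/\beta)^{1+1/M}
\le H\bigl(-\tfrac12(1-\theta)\beta+C\beta^{3-1/M}\bigr),
\]
which is negative for small $H$.
\end{proof}

\subsection{Upper bound for the Kobayashi distance}

\begin{proposition}\label{prop:path}
There is $\kappa\ge1$, depending only on $M$, such that
\[
K\bigl(x,\,y+\kappa R\,\nu(x)\bigr)\le\tfrac12\log\frac R{d(x)}+\tfrac12q_M+o(1)
\]
as $x,y\to p$ and $R\to0$ subject to $R\ge R(x,y)$.
\end{proposition}

\begin{proof}
Let $\gamma$ and $t_0$ be as in Lemma~\ref{lem:geodesic}, and extend $\gamma$
by $\gamma(t)=y$ for $t\ge L$. Put
\[
\nn=\nu(x),\qquad\theta=\frac1M,\qquad t_1=\frac14\log\frac M2,\qquad
t_2=\frac M2\int_0^\infty\frac{\dd\Delta}{1-\theta+\cosh\Delta}.
\]
The integral is a convex function of $\theta\in[0,1]$, with values $1$ and
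$\pi/2$ at the endpoints. Hence $2t_2\le M+\frac\pi2-1$, and
\begin{equation}\label{eq:budget}
\tfrac12\log2+t_1+t_2\le\tfrac12q_M .
\end{equation}

First, $K(x,x+d(x)\nn)\le\frac12\log2+o(1)$ by \eqref{eq:normal}.

Next, follow the curve $\gamma(t)+H(t)\nn$, where $H(t)=d(x)e^{2t}$ and
$0\le t\le t_0+t_1$. By \eqref{eq:tent}, Lemma~\ref{lem:lift} applies at
$\gamma(t)$ with $A=1$ and with $0$ in place of $\theta$. This curve has
length at most
\[
\int_0^{t_0+t_1}\bigl(1+2H(t)^{1/(4M)}\bigr)\dd t\le t_0+t_1+CR^{1/(4M)}.
\]

Finally, let $\Delta(t)$ solve $\Delta'=\frac2M(1-\theta+\cosh\Delta)$ with
$\Delta(0)=0$. This solution tends to infinity as $t\uparrow t_2$. Set
\[
u(t)=\tfrac M2\Delta(t)-(1-\theta)t,\qquad H(t)=Re^{2t_1+2(1-\theta)t},
\]
and follow the curve $\gamma(t_0+t_1+u(t))+H(t)\nn$ for $0\le t<t_2$. Its
velocity is $A\gamma'+2(1-\theta)H\nn$, where $A=u'=\cosh\Delta$. As long as
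$\gamma$ has not reached $y$, \eqref{eq:tent} gives
\[
(T_M(A)-1)\,d(\gamma)\le\tfrac12e^{M\Delta}Re^{-2t_1-2u}
=\tfrac12e^{-4t_1}H=\theta H .
\]
Since $H\ge R$, the other hypotheses of Lemma~\ref{lem:lift} hold as well.
After $\gamma$ has reached $y$, we use that lemma with $A=1$ and $v=0$. Thus
this last curve has length at most $t_2+o(1)$. Since $u\to\infty$, it ends at
$y+\kappa R\nn$ with $\kappa=e^{2t_1+2(1-\theta)t_2}$. Adding the three
lengths and using \eqref{eq:budget} completes the proof.
\end{proof}

\subsection{Local Gromov hyperbolicity}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $R=\max\{R(x,y),R(y,z)\}$. The points $y+\kappa R\nu(x)$ and
$y+\kappa R\nu(z)$ lie within Euclidean distance $o(R)$ of
$y+\kappa R\nu(y)$, whose boundary distance exceeds $R$. Their Kobayashi
distance is therefore $o(1)$. Proposition~\ref{prop:path}, applied to $(x,y)$
and to $(z,y)$, gives
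\[
K(x,z)\le\log\frac R{\sqrt{d(x)d(z)}}+q_M+o(1).
\]
This is the first assertion.

The passage to four points is the usual one \cite{BB,LQWZ}. Let $Q>e^{q_M}$,
let $x_1,\dots,x_4$ be sufficiently near $p$, and put $R_{jk}=R(x_j,x_k)$. By
symmetry we may assume that $R_{13}$ is the least of
$R_{13},R_{14},R_{23},R_{24}$. Then $R_{12}\le QR_{23}$ and
$R_{34}\le QR_{14}$. When these inequalities are multiplied, the boundary
distances cancel and leave $K_{12}+K_{34}\le K_{14}+K_{23}+2\log Q$. Hence
$\dloc(\Omega,p)\le q_M$.
\end{proof}

\section{Convex polynomials with extremal growth}\label{sec:poly}

For the lower bound we need convex polynomials that grow like Chebyshev
polynomials along many lines at once, starting from a different height on each
line. The result of this section is Proposition~\ref{prop:poly}.

\subsection{Convexity of power sums}

Let $\mathcal F$ be a finite family of polynomials
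\[
F(x,\lambda)=1+a_1(x)\lambda+\dots+a_m(x)\lambda^m
\]
whose coefficients are real affine functions of $x\in\R^N$. Let $\rad(x)$ be
the largest value of $1/|\lambda|$ over all zeros $\lambda\in\C$ of all
$F(x,\cdot)$, $F\in\mathcal F$. Call a zero \emph{dominant} if its modulus is
$1/\rad(x)$. The next lemma combines two familiar devices: power sums detect
the largest root of a polynomial, and high powers produce convexity (compare
\cite{KS}).

\begin{lemma}\label{lem:power}
Suppose that $\rad(x)\ge c_1(1+|x|)$ for some $c_1>0$. Suppose also that, for
every $x$ and every $F\in\mathcal F$, each dominant zero of $F(x,\cdot)$ is
real and simple. Let $\kappa>1$. Then there are a continuous function
$\mathcal R_0$ with $\kappa^{-1}\le\mathcal R_0/\rad\le\kappa$ and, for all
large even $M$, positive convex polynomials $S_M$ of degree at most $M$, such
that $S_M^{1/M}\to\mathcal R_0$ locally uniformly on $\R^N$.
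\end{lemma}

\begin{proof}
Allowing zero coefficients, we use the same $m\ge2$ for all $F$. For
$\eps\ge0$ let
\[
Q_F(x_0,x,X)=X^m+\sum_{l=1}^mx_0^l\,a_l(x/x_0)X^{m-l}-\eps|x|^2X^{m-2}.
\]
This is a homogeneous polynomial of degree $m$. Let $r_\eps(x_0,x)$ be the
largest modulus of a root $X$ of one of the $Q_F$. It is continuous in
$(\eps,x_0,x)$ and homogeneous of degree one in $(x_0,x)$, and
$r_0(1,x)=\rad(x)$. In particular $r_0>0$ on the unit sphere $\Sigma$ of
$\R^{1+N}$.

For $\eps=0$, all roots of modulus $r_0$ are real and simple at every point of
$\Sigma$. If $x_0\ne0$ this is the hypothesis. If $x_0=0$, each $Q_F$ has at
most one nonzero root, counted with multiplicity. A simple real root remains
simple and real under a small real perturbation. By compactness we can
therefore fix $\eps>0$ such that, on $\Sigma$, all roots of modulus $r_\eps$
are real and simple, and $\kappa^{-1}\le r_\eps/r_0\le\kappa$.

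Let $\widehat S_M(x_0,x)$ be the sum of the $M$-th powers of all roots of all
the $Q_F$. By Newton's identities it is a real homogeneous polynomial of
degree $M$. Fix a point of $\Sigma$. The roots of maximal modulus at this
point extend to holomorphic functions $X_1,\dots,X_l$ on a small complex
neighborhood, real at real points. We may assume that
$|X_j|\ge\vartheta_1$ there, while all other roots have modulus at most
$\vartheta_0<\vartheta_1$. By Cauchy's estimates,
$\widehat S_M-\sum_jX_j^M$ is $O(\vartheta_0^M)$ in $C^2$ on a smaller
neighborhood. In particular, $\widehat S_M>0$ for large even $M$, and
$\widehat S_M^{1/M}\to r_\eps$ uniformly at the real points of this
neighborhood.

Let $X=X_j$ be a root of $Q=Q_F$, and let primes denote derivatives in a unit
direction of the $x$-space. The $a_l$ are affine, so differentiating $Q=0$
twice gives
\[
(\partial_XQ)\,X''=2\eps X^{m-2}+O(|X'|).
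\]
Since $X$ is a simple real root of maximal modulus of a monic real polynomial,
$\partial_XQ$ has the sign of $X^{m-1}$. Hence $XX''\ge c_2-C(X')^2$ with
$c_2>0$. For large even $M$,
\[
(X^M)''=MX^{M-2}\bigl(XX''+(M-1)(X')^2\bigr)\ge c_2M\vartheta_1^{M-2},
\]
which dominates the error $O(\vartheta_0^M)$. By compactness and homogeneity,
$\widehat S_M$ is convex in $x$ for all large even $M$. Take
$S_M=\widehat S_M(1,\cdot)$ and $\mathcal R_0=r_\eps(1,\cdot)$.
\end{proof}

\subsection{A family of intervals}

For $0<\tau_0<1$, put $k_0=2\tau_0/(1+\tau_0^2)$ and
$s_0=(1-\tau_0)/(1+\tau_0)$, and define
\begin{equation}\label{eq:c}
c(\tau)=
\begin{cases}
(1+\tau_0^2)\,e^{k_0(\tau-\tau_0)},&0\le\tau\le\tau_0,\\
1+\tau^2,&\tau_0\le\tau\le1.
\end{cases}
\end{equation}
The function $c$ is $C^1$, and $c'/c$ is nondecreasing with values in $(0,1]$.
For $0<s\le1$ and $\tau=(1-s)/(1+s)$, set
\begin{equation}\label{eq:I}
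\begin{gathered}
b(s)=\tfrac12(1+s)^2c(\tau)-1,\qquad B(s)=\frac{b(s)}s,\\
I(s)=\left[\frac{(1-s)^2}{1+b(s)},\frac{(1+s)^2}{1+b(s)}\right]
=\frac2{c(\tau)}\,[\tau^2,1].
\end{gathered}
\end{equation}
We fix $\tau_0$ once and for all so that
\begin{equation}\label{eq:tau0}
\tau_0<\tanh\tfrac12,\qquad\tfrac13\le s_0\le0.37,\qquad B(1)<2^{-1/2}.
\end{equation}
By continuity, it suffices to check that the last two conditions hold strictly
at $\tau_0=\tanh\frac12$. There $s_0=1/e$. With $q=1/\cosh1<0.6481$, the
inequality $e^{0.3519}>1.42176$ and the monotonicity of $e^q/(1+q)$ give
\[
1+B(1)=2c(0)=\frac{4e^{q-1}}{1+q}<\frac4{1.6481\cdot1.42176}<1.7071<1+2^{-1/2}.
\]

\begin{lemma}\label{lem:profile}
The function $B$ is nondecreasing, with $0<B<2^{-1/2}$. The intervals $I(s)$
increase with $s$ and contain $[1-s,1+s]$. Let $0<r\le1$ and $\varrho>r$, and
put
\[
s=r/\varrho,\qquad\alpha=B(r),\qquad\beta=B(\min\{\varrho,1\}).
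\]
Then
\begin{equation}\label{eq:star}
\beta+\frac{2s(\beta-\alpha)}{1-s}\le1+s\alpha+\frac{\alpha^2}2 .
\end{equation}
\end{lemma}

\begin{proof}
For $s\le s_0$ we have $b(s)=s^2$. For $s>s_0$,
\[
b''(s)=c(\tau)\bigl(1-2a(1-a)\bigr),\qquad a=\frac{k_0}{1+s}.
\]
Here $c(\tau)\le\frac54$ and $\frac38\le a\le\frac58$ by \eqref{eq:tau0}, so
$0<b''\le\frac23$. Thus $b$ is convex, $B$ is nondecreasing, and
$0<b(s)\le s$. The last inequality gives $[1-s,1+s]\subset I(s)$. The
intervals are nested because $c(\tau)$ and $\tau^2/c(\tau)$ increase with
$\tau$.

To prove \eqref{eq:star}, suppose first that $\varrho\le1$. We have
\[
t^2B'(t)=\int_0^tt'\,b''(t')\dd t'\le\tfrac23s_0^2+\tfrac13t^2,\qquad0<t\le1 .
\]
If $\varrho\ge s_0$, integration gives
\[
\frac{s(\beta-\alpha)}{1-s}\le\frac{2s_0^2}{3\varrho}+\frac r3,
\qquad
\beta\le\frac{4s_0}3+\frac\varrho3-\frac{2s_0^2}{3\varrho}.
\]
The left side of \eqref{eq:star} is then at most
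\[
\frac{4s_0}3+\frac\varrho3+\frac{2s_0^2}{3\varrho}+\frac{2r}3\le0.92+\frac{2r}3,
\]
as one sees by convexity from the cases $\varrho=s_0$ and $\varrho=1$. If
$\varrho\le s_0$, the left side equals
$\varrho+2r\le\frac73s_0+\frac23r$, and the same bound holds. On the other
hand,
\[
s\alpha+\tfrac12\alpha^2\ge b(r)+\tfrac12B(r)^2\ge\tfrac23r-\tfrac2{27}.
\]
Indeed, the middle expression equals $\frac32r^2$ for $r\le s_0$, and its
derivative is at least $2s_0\ge\frac23$ for $r\ge s_0$. Since
$0.92+\frac2{27}<1$, this proves \eqref{eq:star} for $\varrho\le1$.

Now let $\varrho>1$, so that $s<r$. If $r=1$, then $\alpha=\beta$ and the
claim is trivial. Otherwise, for these fixed $\alpha$ and $\beta$, inequality
\eqref{eq:star} holds at $s=0$ and at $s=r$. It holds in between by convexity
in $s$.
\end{proof}

For a function $g(\mu)$ that is holomorphic near $\overline\D$ and has real
Taylor coefficients, define
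\[
\Lambda_{\beta,\phi}[g]=-\frac{\Im\bigl((\beta+e^{-i\phi})\,g(e^{i\phi})\bigr)}{\sin\phi},
\qquad0\le\beta\le1,\quad\phi\in\R,
\]
by continuity when $\sin\phi=0$. This is a real linear functional with
$\Lambda_{\beta,\phi}[1]=1$ and $|\Lambda_{\beta,\phi}[\mu^l]|\le2l$ for
$l\ge1$. It vanishes on $g$ whenever $e^{i\phi}$ is a nonreal zero or a
multiple zero of $g$.

\begin{lemma}\label{lem:functional}
Let $s,\alpha,\beta$ be as in Lemma~\ref{lem:profile}. For $\omega=\pm1$ and
every $\phi$,
\[
(1-s)^2\le\Lambda_{\beta,\phi}\left[\frac{(1+\omega s\mu)^2}{1+\alpha s\mu}\right]\le(1+s)^2 .
\]
\end{lemma}

\begin{proof}
Direct computation shows that the middle term is
$N(\omega,\cos\phi)/(1+2s\alpha\cos\phi+s^2\alpha^2)$, where
\[
N(\omega,t)=(1-s^2)(1+s\alpha\beta)+2s(\alpha-s\beta)t-2\omega s(\beta-\alpha).
\]
This quotient is monotone in $\cos\phi$. It is nonincreasing in $\omega$,
because $\alpha\le\beta$. So four inequalities remain to be checked. For the
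lower bound,
\begin{align*}
\frac{N(1,1)-(1-s)^2(1+s\alpha)^2}{s(1-s)}
&=2+2s\alpha+(1+s)\alpha\beta-s(1-s)\alpha^2-2\beta-\frac{4s(\beta-\alpha)}{1-s},\\
\frac{N(1,-1)-(1-s)^2(1-s\alpha)^2}{s(1-s)}
&=2(1-\beta)(1-s\alpha)+(1-s)\alpha(\beta-s\alpha).
\end{align*}
The first expression is nonnegative by \eqref{eq:star}, since
$(1+s)\alpha\beta-s(1-s)\alpha^2\ge\alpha^2$. Both terms of the second are
nonnegative.

For the upper bound, $\alpha\beta+2\beta\le\frac12+\sqrt2<2$ gives
\[
N(-1,1)=(1-s)\bigl((1+s)(1+s\alpha\beta)+2s(\alpha+\beta)\bigr)
\le1+2s+2s\alpha\le(1+s)^2(1+s\alpha)^2 .
\]
Finally,
\[
\frac{(1+s)^2(1-s\alpha)^2-N(-1,-1)}{s(1+s)}
=\Bigl(s\alpha-1+\frac{\alpha+\beta}2\Bigr)^2
+\Bigl[(1-\beta)(1+\alpha)-\frac{(\alpha+\beta)^2}4\Bigr].
\]
The bracket is concave in $\alpha\in[0,\beta]$. Its values at the endpoints
are $1-\beta-\beta^2/4$ and $1-2\beta^2$, and both are positive.
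\end{proof}

\subsection{Construction of the polynomials}

\begin{proposition}\label{prop:poly}
Let $(\ee_v)$ be a basis of $\R^N$, let $r_v\in(0,1]$, and let $\eta>0$. There
are a continuous function $\mathcal R_0>0$ and, for all large even $M$,
positive convex polynomials $S_M$ of degree at most $M$, such that
$S_M^{1/M}\to\mathcal R_0$ locally uniformly and the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mathcal R_0(0)\le e^\eta\min_vr_v$, and
$\mathcal R_0(\ee_v)\le e^\eta r_v$ for all $v$.
\item Let $1\le R\le e$, and let $\ell$ be an affine function with $\ell(0)=1$
and $\ell(\ee_v)\in I(r_v/R)$ for all $v$. Then $\ell\ge-\eta$ on
$\{\mathcal R_0\le R\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: parameters.}
Write $x=\sum x_v\ee_v$. For $R\in[1,3]$ and a vector of signs
$\omega=(\omega_v)$, put
\[
f_{R,\omega,v}(\mu)=\frac{(1+\omega_v\mu)^2}{1+B(r_v/R)\mu},
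\qquad
\ell_R(x)=\min_\omega\Bigl(1+\sum_vx_v\bigl(f_{R,\omega,v}(r_v/R)-1\bigr)\Bigr).
\]
The numbers $f_{R,\omega,v}(r_v/R)$ are the endpoints of $I(r_v/R)$. Hence
$\ell\ge\ell_R$ for every $\ell$ as in (b). By uniform continuity, there are a
finite set $\mathcal G\subset[1,3]$ and a number $\kappa_1>1$ with the
following property: for each $R\in[1,e]$ there is $R'\in\mathcal G$ with
\begin{equation}\label{eq:grid}
R'\ge\kappa_1R,\qquad
|\ell_R(x)-\ell_{R'}(x)|\le\eta/2\quad\text{whenever }\sum r_v|x_v|\le3 .
\end{equation}

Let $\kappa=e^{\eta/3}$. Since $3\kappa^{-2}-2\kappa^{-3}<1$, we can choose
$0<\eps\le\eta/2$ with
\begin{equation}\label{eq:margin}
3\kappa^{-2}-2\kappa^{-3}+2\eps<1 .
\end{equation}
The finitely many functions $f=f_{R,\omega,v}=\sum_lf_l\mu^l$ with
$R\in\mathcal G$ are holomorphic for $|\mu|<\sqrt2$ and have no zeros in $\D$.
Choose $D\ge3$ so that, for each of them, $\sum_{l>D}2l|f_l|\le\eps$ and the
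Taylor polynomial $\tilde f$ of degree $D$ has no zeros in
$|\mu|\le1/\kappa$. There is a constant $C_D$ such that
\begin{equation}\label{eq:large-s}
\bigl|\Lambda_{\beta,\phi}[\tilde f(s\mu)]-1-s^2\bigr|\le C_Ds^D
\qquad\text{for all $s\ge1$ and all $\beta,\phi$}.
\end{equation}
Choose an integer $J\ge D$ with $2C_D\kappa^{-2J}\le\eps$, and put
$G_j(\mu)=\frac12(\mu+\mu^j)$.

\emph{Step 2: the family.}
Let $\mathcal F$ consist of $1-\lambda\min_vr_v$ and, for all sign vectors
$\omega$, the polynomials
\begin{align}
&1-\sum_v\omega_vx_v\,G_j(\kappa^2r_v\lambda),&&1\le j\le J,\tag{A}\\
&1+\sum_vx_v\bigl((1+\omega_v\kappa r_v\lambda)^2-1\bigr),\tag{B}\\
&1+\sum_vx_v\bigl(\tilde f_{R,\omega,v}(r_v\lambda)-1\bigr),&&R\in\mathcal G.\tag{C}
\end{align}
The polynomials (C) will give (b). The others are included so that nonreal and
multiple zeros are never dominant.

Let $\varrho\ge\rad(x)$ and $s_v=r_v/\varrho$. No member of $\mathcal F$
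vanishes on $[0,1/\varrho)$, so every member is nonnegative at
$\lambda=1/\varrho$. Suitable choices of signs in (A) and (B) give
\begin{equation}\label{eq:AB}
\sum|x_v|\,G_j(\kappa^2s_v)\le1,
\qquad
\sum\bigl(2\kappa s_v|x_v|-\kappa^2s_v^2x_v\bigr)\le1 .
\end{equation}
Taking $j=1,3,J$, we find
\begin{equation}\label{eq:moments}
\sum s_v|x_v|\le\kappa^{-2},\qquad
\sum s_v^2|x_v|\le\kappa^{-4},\qquad
\sum s_v^J|x_v|\le2\kappa^{-2J}.
\end{equation}
In particular $\rad(x)\ge\sum r_v|x_v|$. Also $\rad(x)\ge\min r_v$, so the
growth hypothesis of Lemma~\ref{lem:power} holds.

\emph{Step 3: dominant zeros are real and simple.}
Now take $\varrho=\rad(x)$, and let $\lambda_0=e^{i\phi}/\varrho$ be a zero of
$F(x,\cdot)$ for some $F\in\mathcal F$.

Suppose that $F$ is of type (A). Put $\mu_v=\kappa^2r_v\lambda_0$. The terms
$\frac12\omega_vx_v\mu_v$ and $\frac12\omega_vx_v\mu_v^j$ have sum $1$, and by
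\eqref{eq:AB} their moduli have sum at most $1$. So all of them are
nonnegative real numbers. Hence $\lambda_0$ is real and
$\lambda_0\,\partial_\lambda F(x,\lambda_0)<0$.

Suppose that $F$ is of type (B) and $\lambda_0$ is nonreal or multiple. Then
$F=(1-\lambda/\lambda_0)(1-\lambda/\bar\lambda_0)$. Comparing leading
coefficients gives $\kappa^2\sum s_v^2x_v=1$, contrary to \eqref{eq:moments}.

Suppose that $F$ is of type (C) and $\lambda_0$ is nonreal or multiple. Put
\[
\beta=B(\min\{\varrho/R,1\}),\qquad
\Lambda_v=\Lambda_{\beta,\phi}[\tilde f_{R,\omega,v}(s_v\mu)].
\]
The functional vanishes on $F(x,\mu/\varrho)$, so
$1=-\sum x_v(\Lambda_v-1)$. If $s_v<1$, we apply Lemma~\ref{lem:functional}
with $r_v/R$ and $\varrho/R$ in place of $r$ and $\varrho$. By the choice of
$D$, it gives $|\Lambda_v-1-s_v^2|\le(2+\eps)s_v$. If $s_v\ge1$, we use
\eqref{eq:large-s}. Then \eqref{eq:AB} and \eqref{eq:moments} yield
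\begin{align*}
1&\le\sum\bigl(2\kappa^{-1}s_v|x_v|-s_v^2x_v\bigr)
+(2-2\kappa^{-1}+\eps)\sum s_v|x_v|+C_D\sum s_v^J|x_v|\\
&\le\kappa^{-2}+(2-2\kappa^{-1})\kappa^{-2}+2\eps ,
\end{align*}
contrary to \eqref{eq:margin}.

\emph{Step 4: conclusion.}
Apply Lemma~\ref{lem:power} with the constant $\min\{\kappa,\kappa_1\}$. We
have $\rad(0)=\min r_v$. At $x=\ee_v$, no member of $\mathcal F$ vanishes in
$|\lambda|<1/(\kappa^2r_v)$, so $\rad(\ee_v)\le\kappa^2r_v$. This gives (a).

Let $\mathcal R_0(x)\le R$, and take $R'$ as in \eqref{eq:grid}. Then
$\rad(x)\le R'$. Hence $\sum r_v|x_v|\le R'\le3$, and the polynomials (C) with
parameter $R'$ are nonnegative at $1/R'$. Replacing $\tilde f$ by $f$ changes
these values by at most $\eps\sum|x_v|r_v/R'\le\eta/2$. Thus
$\ell_{R'}(x)\ge-\eta/2$, and $\ell_R(x)\ge-\eta$.
\end{proof}

\section{The leading constant is optimal}\label{sec:lower}

\subsection{Polynomial models and doubling}

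The models used in \cite{LQWZ} are homogeneous, so their local and global
constants agree. Ours are not homogeneous. The next lemma shows that, at the
cost of one more variable, every polynomial model is visible near a single
boundary point.

\begin{lemma}\label{lem:realize}
Let $M\ge4$, and let $P$ be a real convex polynomial of degree at most $M$ on
$\C^N$ such that $\Omega_P$ is $\C$-proper. Then
$\delta(\Omega_P)\le\mathfrak H_{N+2}(M)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:standard}(d), it suffices to treat
$P+a(1+|Z|^2)^{M/2}$ for small $a>0$. So we may assume that the real Hessian
of $P$ is at least $c_1(1+|Z|^2)^{M/2-1}$, with $c_1>0$. Put
\[
\widehat P(x_0,Z)=x_0^MP(Z/x_0),\qquad
\varphi(z_0,Z)=|z_0|^2+\widehat P(\Re z_0,Z),
\]
and let $m=|(\Re z_0,Z)|^{M-2}$. The Hessian of $\varphi$ on a vector
$(v_0,v)$ is at least
\[
(2-Cm)|v_0|^2-Cm|v_0||v|+c_1m|v|^2,
\]
which is nonnegative for small $m$. Hence the intersection $\Omega$ of
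$\Omega_\varphi$ with a small ball about $0$ is convex.

A complex tangent line at $0$ has order of contact $2$ if $z_0$ is nonconstant
on it. Otherwise the order is $M$, because $\widehat P(0,\cdot)$ is a positive
definite form. Thus the type at $0$ is $M$.

As $t\downarrow0$, the affine maps
\[
\Phi_t(w,z_0,Z)=\bigl(t^2+2t^{1+M/2}z_0+t^Mw,\ t+t^{M/2}z_0,\ tZ\bigr)
\]
tend to $0$ locally uniformly. They pull back the inequality $\Re w>\varphi$
to
\[
\Re w>|z_0|^2+\widehat P(1+t^{M/2-1}\Re z_0,Z).
\]
So $\Phi_t^{-1}(\Omega)$ converges to the $\C$-proper convex domain
$\Omega_\infty=\{\Re w>|z_0|^2+P(Z)\}$. Applying Lemma~\ref{lem:standard}(d)
to each quadruple gives $\delta(\Omega_\infty)\le\dloc(\Omega,0)$. Finally,
$\Omega_P$ is the holomorphic retract $\{z_0=0\}$ of $\Omega_\infty$, so
$\delta(\Omega_P)\le\delta(\Omega_\infty)$.
\end{proof}

The following construction turns three points into four.

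\begin{lemma}\label{lem:double}
Let $P\ge0$ be convex, with $\Omega_P$ $\C$-proper, and put
$\widetilde P(Z,Z')=P(Z)+P(Z')$. Let $o=(w_0,Z_0)$, $\xi_1$ and $\xi_2$ be
points of $\Omega_P$, and put $\xi_j'=\xi_j+(w_0,0)$. Then
$\Omega_{\widetilde P}$ is $\C$-proper, and
\[
\delta(\Omega_{\widetilde P})\ge
K_{\Omega_P}(\xi_1',\xi_2')-\max_{j=1,2}K_{\Omega_P}(o,\xi_j).
\]
\end{lemma}

\begin{proof}
Forgetting $Z'$ or $Z$ gives two holomorphic projections
$\Omega_{\widetilde P}\to\Omega_P$, so $\Omega_{\widetilde P}$ contains no
complex line. The map $(w,Z)\oplus(w',Z')=(w+w',Z,Z')$ is holomorphic from
$\Omega_P\times\Omega_P$ to $\Omega_{\widetilde P}$. Consider
\[
x_1=\xi_1\oplus o,\quad x_2=\xi_2\oplus o,\quad
x_3=o\oplus\xi_1,\quad x_4=o\oplus\xi_2 .
\]
By the product property, $K_{13},K_{14},K_{23},K_{24}$ are at most
$\max_jK_{\Omega_P}(o,\xi_j)$. The projections show that $K_{12}$ and $K_{34}$
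are at least $K_{\Omega_P}(\xi_1',\xi_2')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\textup{(a)}]
Let $\mathcal T=\{\Re w>(\Re z)^M\}\subset\C^2$ and
$f(Y)=K_{\mathcal T}((1,0),(1,iY))$. By translation and dilation invariance,
\begin{equation}\label{eq:tube}
K_{\mathcal T}\bigl((h,iy),(h,iy')\bigr)=f\bigl(h^{-1/M}|y-y'|\bigr),\qquad h>0 .
\end{equation}
The difference $f(Y)-M\log Y$ has a finite limit as $Y\to\infty$
\cite[Lemma~5.3]{LQWZ}. Indeed, moving both points in the $w$-direction shows
that $f(\lambda Y)\le f(Y)+M\log\lambda$ for $\lambda\ge1$, so the difference
is nonincreasing. It is bounded below by \eqref{eq:tube} and the inequality
$|x-y|^M\le CR(x,y)$ of Lemma~\ref{lem:geodesic}.

Apply Lemma~\ref{lem:double} with $o=(1,0)$ and $\xi_{1,2}=(1,\pm iY)$. The
doubled domain has constant at least $f(2^{1-1/M}Y)-f(Y)$, and this tends to
$(M-1)\log2$. For $n\ge3$, the doubled domain is a holomorphic retract of
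\[
\Bigl\{\Re w>\sum_{j=1}^{n-1}(\Re z_j)^M\Bigr\}\subset\C^n,
\]
which has type $M$ at $0$. The automorphisms $(w,z)\mapsto(t^Mw,tz)$ of the
latter domain move any quadruple into any neighborhood of $0$. Its local
constant at $0$ is therefore at least $(M-1)\log2$.
\end{proof}

\subsection{Barrier functions}

To bound distances from below, we use a moving hyperplane that no unit-speed
curve can overtake, as in the verification method of optimal control. Its
coefficients come from the next lemma. Below, $u$ will index the heights
$e^{Mu}$ along a given path, and $\sigma$ the heights $e^{M\sigma}$ available
to a competing path.

\begin{lemma}\label{lem:barrier}
Let $0<\sigma_0<1$, and put $\Pi_0(\sigma)=\frac12\int_1^\sigma c(t)\dd t$, so
that $0<\Pi_0'\le1$ on $[0,1]$. There are $T\ge1$ and $C^1$ functions
$\Pi_1,\Pi_2$ on $[0,1]\times[-T,0]$ such that, for $j=1,2$,
\begin{enumerate}[label=\textup{(\alph*)}]
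\item $\partial_\sigma\Pi_j\pm\partial_u\Pi_j\in\Pi_0'(\sigma)\,I(e^{u-\sigma})$;
\item $\Pi_j(\sigma,-T)=\Pi_0(\sigma)$;
\item $\Pi_1(1,u)+\Pi_2(1,u)=0$;
\item $\Pi_1(\sigma_0,0)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\Delta\ge0$ and $\tau=\tanh(\Delta/2)$, put
\[
\psi(\sigma,\Delta)=\frac1{c(\tau)}\int_\tau^\sigma c(t)\dd t,
\qquad
\mathcal J(\sigma,\Delta)=\Pi_0'(\sigma)I(e^{-\Delta})
=\frac{c(\sigma)}{c(\tau)}\,[\tau^2,1].
\]
Then
\[
\psi_\sigma=\frac{c(\sigma)}{c(\tau)},
\qquad
2\psi_\Delta=-\frac{1-\tau^2}{c(\tau)}
\left(c(\tau)+\frac{c'(\tau)}{c(\tau)}\int_\tau^\sigma c(t)\dd t\right).
\]
The expression in parentheses is at most $c(\sigma)$, because $c'/c$ is
nondecreasing. It is nonnegative, because $c$ is increasing, $c'/c\le1$ and
$|\sigma-\tau|\le1$. Therefore
\begin{equation}\label{eq:psi}
\psi_\sigma+2a\psi_\Delta\in\mathcal J(\sigma,\Delta),\qquad0\le a\le1 .
\end{equation}

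Since $\tau_0<\tanh\frac12$, there is a smooth function $\chi$ on
$[0,\infty)$ with $0\le\chi'\le1$, $\tanh(\chi/2)\ge\tau_0$, and
$\chi(\Delta)=\Delta$ for $\Delta\ge1$. Then $\chi(\Delta)\ge\Delta$, so
$\mathcal J(\sigma,\chi(\Delta))\subset\mathcal J(\sigma,\Delta)$. By
\eqref{eq:c}, the smaller interval is symmetric about $\Pi_0'(\sigma)$. For
$u\le0$ define
\[
\psi_1(\sigma,u)=\psi(\sigma,\sigma-u),
\qquad
\psi_2(\sigma,u)=2\Pi_0(\sigma)-\psi\bigl(\sigma,\chi(\sigma-u)\bigr).
\]
By \eqref{eq:psi}, both functions satisfy (a). They satisfy (c) because
$\Pi_0(1)=0$ and $1-u\ge1$. They satisfy (d) because
$\tanh(\sigma_0/2)<\sigma_0$.

It remains to arrange (b). Write $s=e^{u-\sigma}$. The interval $I(s)$ has
length at most $4s$, so (a) gives $|\partial_u\psi_j|\le2s\Pi_0'$. Since
$\psi_j\to\Pi_0$ as $u\to-\infty$, we get $|\psi_j-\Pi_0|\le2s\Pi_0'$. Put
$E=e^{-(u+T)/2}$ and $\Pi_j=(1-E)\psi_j+E\,\Pi_0$. Then
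\[
(\partial_\sigma\pm\partial_u)\Pi_j
=(1-E)(\partial_\sigma\pm\partial_u)\psi_j
+E\bigl(\Pi_0'\pm\tfrac12(\psi_j-\Pi_0)\bigr).
\]
As $[1-s,1+s]\subset I(s)$, this is a convex combination of points of
$\Pi_0'I(s)$. So (a), (b) and (c) hold, and (d) holds for large $T$.
\end{proof}

\subsection{The model domains}

Fix $\sigma_0\in(0,1)$, and take $T,\Pi_0,\Pi_1,\Pi_2$ from
Lemma~\ref{lem:barrier}. Choose $\eta>0$ with
\begin{equation}\label{eq:eta}
4\eta<\sigma_0,\qquad5\eta<\Pi_1(\sigma_0,0).
\end{equation}
For an integer $N$, put $h=T/N$ and $u_k=-T+kh$. Take $N$ so large that
$h\le\eta$ and that, for all $\sigma$ and $j$, the function
$\partial_\sigma\Pi_j(\sigma,\cdot)$ varies by at most $\eta e^{-T}$ on each
interval $[u_{k-1},u_k]$. None of these choices depends on $M$. In the rest of
this section, $O(\cdot)$ and $o(\cdot)$ refer to $M\to\infty$.

We use real variables $X=(a,x,y)\in(\R^{2N})^3$. The components of $a$, $x$
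and $y$ are indexed by pairs $jk$ with $j\in\{1,2\}$ and $1\le k\le N$, and
$(\ee_{jk})$ is the standard basis of $\R^{2N}$. Apply
Proposition~\ref{prop:poly} in the $(a,x)$-space to the basis
$(\ee_{jk},\pm\ee_{jk})$, giving both of these vectors the value
$r_v=e^{u_k}$. We obtain functions $\mathcal R_0(a,x)$ and $S_M(a,x)$.

Let $m_{jk}(\sigma)$ and $n_{jk}(\sigma)$ be the averages of
$\partial_\sigma\Pi_j$ and $\partial_u\Pi_j$ over $u\in[u_{k-1},u_k]$. The
function $n_{jk}=(\Pi_j(\cdot,u_k)-\Pi_j(\cdot,u_{k-1}))/h$ is $C^1$. Since
the intervals $I(s)$ are nested,
\begin{equation}\label{eq:mn}
m_{jk}\pm n_{jk}\in\Pi_0'(\sigma)\,I(e^{u_k-\sigma}).
\end{equation}
Define
\begin{align*}
\Theta(\sigma,y)&=\Pi_0(\sigma)+\sum n_{jk}(\sigma)y_{jk},\\
L_\sigma(X)&=\sum\bigl(m_{jk}(\sigma)-\Pi_0'(\sigma)\bigr)a_{jk}
-\sum n_{jk}'(\sigma)y_{jk}.
\end{align*}
Define $\Theta^*$ and $L_\sigma^*$ in the same way, with $\Pi_1$ and $\Pi_2$
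interchanged. By Lemma~\ref{lem:barrier}(c),
\begin{equation}\label{eq:opposite}
\Theta^*(1,y)=-\Theta(1,y).
\end{equation}
For a small $\eps_0>0$, to be fixed in Lemma~\ref{lem:levels}, let
\[
\|X\|^2=h^{-2}(y_{1N}+y_{2N})^2+\eps_0|X|^2 .
\]
Our polynomial is
\[
P_M(X)=S_M(a,x)+\eta^{-M}\int_0^1\bigl(L_\sigma(X)^M+L^*_\sigma(X)^M\bigr)\dd\sigma+\|X\|^M .
\]
Each of the three terms is nonnegative, convex and of degree at most $M$.
Moreover, $P_M^{1/M}$ converges locally uniformly to the continuous function
\[
\mathcal R(X)=\max\Bigl\{\mathcal R_0(a,x),\ \eta^{-1}\max_\sigma|L_\sigma(X)|,\
\eta^{-1}\max_\sigma|L_\sigma^*(X)|,\ \|X\|\Bigr\}.
\]
Being limits of $M$-th roots of convex functions, $\mathcal R_0$ and
$\mathcal R$ have convex sublevel sets. Consider the rectangles
\[
E_{jk}=\Bigl\{\Bigl(\ee_{jk},\ \theta\ee_{jk},\
h\sum_{l<k}\ee_{jl}+\theta'\ee_{jk}\Bigr):|\theta|\le1,\ 0\le\theta'\le h\Bigr\}.
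\]

\begin{lemma}\label{lem:levels}
For small $\eps_0$, one has $\mathcal R(0)\le e^{u_1+\eta}$ and
$\mathcal R\le e^{u_k+\eta}$ on $E_{jk}$. If $0\le\sigma\le1$ and
$\mathcal R(X)\le e^\sigma$, then
\begin{equation}\label{eq:width}
\Bigl|\sum n_{jk}(\sigma)x_{jk}\Bigr|\le\partial_\sigma\Theta(\sigma,y)+4\eta .
\end{equation}
The same inequality holds with $\Pi_1$ and $\Pi_2$ interchanged.
\end{lemma}

\begin{proof}
The required bounds for $\mathcal R_0$ follow from
Proposition~\ref{prop:poly}(a) and the convexity of its sublevel sets. On
$E_{jk}$ we have $L_\sigma=m_{jk}-\partial_\sigma\Theta$. By
Lemma~\ref{lem:barrier}(b) and telescoping, $\partial_\sigma\Theta$ is there a
convex combination of $\partial_\sigma\Pi_j(\sigma,u_{k-1})$ and
$\partial_\sigma\Pi_j(\sigma,u_k)$. Hence $|L_\sigma|\le\eta e^{-T}$, and
likewise $|L^*_\sigma|\le\eta e^{-T}$. The first term of $\|X\|^2$ vanishes on
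$E_{jk}$ for $k<N$ and is at most $1$ for $k=N$. So $\|X\|\le e^{u_k+\eta}$ on
$E_{jk}$ when $\eps_0$ is small.

For \eqref{eq:width}, observe that
\[
\partial_\sigma\Theta+L_\sigma\pm\sum n_{jk}x_{jk}
=\Pi_0'+\sum(m_{jk}-\Pi_0')a_{jk}\pm\sum n_{jk}x_{jk}.
\]
By \eqref{eq:mn}, the right side divided by $\Pi_0'$ is an affine function as
in Proposition~\ref{prop:poly}(b), with $R=e^\sigma$. The right side is
therefore at least $-\eta$. Since $|L_\sigma|\le e\eta$ and $1+e<4$, the claim
follows. The interchanged case is identical.
\end{proof}

We now pass to complex variables. For $Z=(t,z)\in\C^{2N}\times\C^{2N}$, put
\[
X(Z)=\Bigl(\Re t,\ \Re z,\ \frac\pi{2M}\Im z\Bigr),\qquad
P(Z)=P_M(X(Z)),\qquad\Omega=\Omega_P .
\]
The domain $\Omega$ is convex. It is $\C$-proper: on a complex line in
$\Omega$ the function $w$ would be constant, and then $\Re Z$ would be bounded.
Let
\[
H_k=e^{M(u_k+2\eta)},\qquad Z_{j0}=0,\qquad
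Z_{jk}=\Bigl(\ee_{jk},\ \frac{2iMh}\pi\sum_{l\le k}\ee_{jl}\Bigr).
\]
The three points to which we apply Lemma~\ref{lem:double} are
\[
o=(w_0,0),\qquad\xi_j=\bigl(P(Z_{jN})+w_0,\ Z_{jN}\bigr),
\qquad\text{where }w_0=2H_1 .
\]
They lie in $\Omega$ for large $M$. As before, $\xi_j'=\xi_j+(w_0,0)$.

\subsection{Distance estimates}

\begin{lemma}\label{lem:sides}
For $j=1,2$, one has $K_\Omega(o,\xi_j)\le MT+o(M)$.
\end{lemma}

\begin{proof}
Put $E_{j0}=\{0\}$ and $U_k=\{Z:P(Z)<H_k\}$ for $1\le k\le N$. By
Lemma~\ref{lem:levels}, the convex hull of $E_{j,k-1}\cup E_{jk}$ has a
neighborhood, independent of $M$, on which $P_M<H_k$ for large $M$.

We join $Z_{j,k-1}$ to $Z_{jk}$ in $U_k$ in two moves. First move $t$ along a
segment to $\ee_{jk}$. A Euclidean neighborhood of fixed size of this segment
lies in $U_k$, so the cost is $O(1)$. Then move $z_{jk}$ from $0$ to
$2iMh/\pi$. The corresponding slice of $U_k$ contains a rectangle
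\[
\{|\Re z_{jk}|<1,\ -c_1M<\Im z_{jk}<2Mh/\pi+c_1M\}
\]
with $c_1>0$ fixed. Along our segment, the metric of this rectangle converges
uniformly to that of the strip, which is $\frac\pi4|\dd z_{jk}|$. Hence
$K_{U_k}(Z_{j,k-1},Z_{jk})\le Mh/2+o(M)$.

The map $(w,Z)\mapsto(w+H_k,Z)$ sends $\HH\times U_k$ into $\Omega$, and
$K_\HH(H_k,2H_{k+1}-H_k)\le Mh/2+O(1)$. By the product property,
\[
K_\Omega\bigl((2H_k,Z_{j,k-1}),(2H_{k+1},Z_{jk})\bigr)\le Mh/2+o(M).
\]
Summing over $k$, we reach $(2H_{N+1},Z_{jN})$ from $o$ at cost $MT/2+o(M)$.
Inside the half-plane $\Omega\cap\{Z=Z_{jN}\}$, the distance from this point
to $\xi_j$ is at most $\frac12\log(H_{N+1}/H_1)=MT/2$.
\end{proof}

\begin{lemma}\label{lem:diagonal}
For large $M$, one has $K_\Omega(\xi_1',\xi_2')\ge M(T+1-2\sigma_0)$.
\end{lemma}

\begin{proof}
Put $t_*=-\frac12\log(2w_0)$, which is positive for large $M$. We claim that,
for large $M$,
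\begin{equation}\label{eq:claim}
\Theta(1,y)>0\quad\text{on the closed Kobayashi ball of radius }
t_*+\tfrac M2(1-\sigma_0)\text{ about }\xi_1' .
\end{equation}
Let $\gamma$ be a unit-speed geodesic from $\xi_1'$ to a point of this ball,
extended to be constant after it arrives. All estimates below are uniform in
$\gamma$.

\emph{Step 1: until time $t_*$, the variable $X$ hardly moves.}
The point $X_1=X(Z_{1N})\in E_{1N}$ does not depend on $M$, and $\|X_1\|\ge1$.
Convexity of $s\mapsto s^{M/2}$, applied to the last term of $P_M$, gives
\[
P_M(X)\ge P_M(X_1)+\dd P_M(X_1)(X-X_1)+\tfrac M2\|X-X_1\|^2 .
\]
Consider the real affine function
\[
A(w,Z)=\Re w-P_M(X_1)-\dd P_M(X_1)\bigl(X(Z)-X_1\bigr).
\]
It is the real part of a holomorphic map $\Omega\to\HH$, and
$A(\xi_1')=2w_0$. So $A(\gamma(t_*))\le1$. At the point $\gamma(t_*)$ we
therefore have
\[
\bigl(\Re w-P_M(X)\bigr)+\tfrac M2\|X-X_1\|^2\le1,
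\]
and both terms are nonnegative. Thus $X=X_1+o(1)$. Since
$\mathcal R(X_1)\le e^\eta$, it also follows that
$\Re w\le1+P_M(X)\le e^{M(\sigma_0-\eta)}$ for large $M$.

\emph{Step 2: afterwards, the curve does not cross the barrier.}
For $\sigma_0\le\sigma\le1$, let $t_\sigma=t_*+\frac M2(\sigma-\sigma_0)$, and
let $y(\sigma)$ be the $y$-coordinate of $\gamma(t_\sigma)$. The function $w$
maps $\Omega$ to $\HH$, so $\Re w\le e^{M(\sigma-\eta)}$ at
$\gamma(t_\sigma)$.

Fix $r<1$ close to $1$. Choose $f:\D\to\Omega$ with $f(0)=\gamma(t_\sigma)$
and $f'(0)=\gamma'(t_\sigma)$, and regard $w$, $z$ and $X$ as functions on
$\D$ through $f$. On $|\zeta|\le(1+r)/2$, Harnack's inequality gives
$P_M(X)<\Re w\le Ce^{M(\sigma-\eta)}$. For large $M$ this implies first
$\|X\|\le3$, and then $\mathcal R(X)\le e^\sigma$ by uniform convergence on
that ball. In particular $\Re z$ is bounded there independently of $M$. Hence
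$z(\zeta)-z(0)=O(1)$ for $|\zeta|\le r$, and the $y$-coordinate of $f(\zeta)$
is $y(\sigma)+O(1/M)$.

By \eqref{eq:width}, the holomorphic function $g=\sum n_{jk}(\sigma)z_{jk}$
satisfies
\[
|\Re g(\zeta)|\le\partial_\sigma\Theta(\sigma,y(\sigma))+4\eta+o(1),
\qquad|\zeta|\le r .
\]
The Schwarz lemma for a strip now gives
\[
\Bigl|\sum n_{jk}(\sigma)y_{jk}'(\sigma)\Bigr|
\le\frac\pi{2M}\cdot\frac M2\,|g'(0)|
\le\frac1r\bigl(\partial_\sigma\Theta(\sigma,y(\sigma))+4\eta+o(1)\bigr).
\]
The function $\partial_\sigma\Theta$ is bounded on $\{\|X\|\le3\}$. So if $r$
was fixed close enough to $1$, the right side is at most
$\partial_\sigma\Theta+5\eta$ for large $M$. Consequently
\[
\frac{\dd}{\dd\sigma}\Theta(\sigma,y(\sigma))\ge-5\eta,
\]
except possibly at the time when $\gamma$ stops. By Step 1 and telescoping,
$\Theta(\sigma_0,y(\sigma_0))=\Pi_1(\sigma_0,0)+o(1)$. Now \eqref{eq:eta}
gives $\Theta(1,y(1))>0$, which is \eqref{eq:claim}.

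The same argument gives $\Theta^*(1,y)>0$ on the ball of the same radius about
$\xi_2'$. By \eqref{eq:opposite}, the two balls are disjoint. Since $\Omega$
is geodesic,
\[
K_\Omega(\xi_1',\xi_2')\ge2t_*+M(1-\sigma_0)
=M(T-h-2\eta+1-\sigma_0)-\log4 .
\]
The lemma follows because $h+2\eta\le3\eta<\sigma_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}\textup{(b)}]
The doubled function $\widetilde P$ is a convex polynomial of degree at most
$M$ on $\C^{8N}$. Lemmas~\ref{lem:realize}, \ref{lem:double},
\ref{lem:sides} and~\ref{lem:diagonal} give
\[
\mathfrak H_{8N+2}(M)\ge\delta(\Omega_{\widetilde P})\ge(1-2\sigma_0)M-o(M).
\]
Choose $\sigma_0<\eps/2$, and recall that $N$ does not depend on $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The localization in Section~\ref{sec:prelim} and Theorem~\ref{thm:upper} give
$\mathfrak H(M)\le q_M<M+\frac12\log M+1$. Theorem~\ref{thm:lower}(a) gives
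the lower bound for each $M$, and Theorem~\ref{thm:lower}(b) gives
$\liminf\mathfrak H(M)/M\ge1$.
\end{proof}

\section{Application: asymptotic upper curvature}\label{sec:app}

Let $(x\mid y)_o=\frac12(K(x,o)+K(y,o)-K(x,y))$ be the Gromov product. In the
terminology of Bonk and Foertsch \cite{BF}, a metric space is
$\mathrm{AC}_u(\kappa)$, where $\kappa<0$, if there are a point $o$ and a
constant $C$ such that every finite chain $x_0,\dots,x_N$ satisfies
\[
(x_0\mid x_N)_o\ge\min_j(x_{j-1}\mid x_j)_o-\frac{\log N}{\sqrt{-\kappa}}-C .
\]
The asymptotic upper curvature $K_u$ is the infimum of these $\kappa$. The
bound $K_u\le-(\log2/(36M))^2$ near a convex point of type at most $M$ was
obtained in \cite[Section~6.2]{LQWZ}, with no claim about the optimality of
its order. Lemma~\ref{lem:lift} yields the optimal bound. For this we need
only the exponent $1/M$ at which the metric contracts along inner normals;
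related uses of such contraction, with unspecified constants, appear in
\cite{WZ,Sarkar,GW}.

\begin{theorem}\label{thm:curvature}
Let $\Omega$ and $p$ be as in Theorem~\ref{thm:upper}. For every sufficiently
small neighborhood $V$ of $p$, the space $(\Omega\cap V,K_\Omega)$ is
$\mathrm{AC}_u(-4/M^2)$. For $\Omega=\{\Re w>(\Re z)^M\}$ and $p=0$, its
asymptotic upper curvature equals $-4/M^2$.
\end{theorem}

\begin{proof}
Fix $o\in\Omega\cap V$. By Lemma~\ref{lem:geodesic}, the function
$R(\cdot,\cdot)$ is bounded on $\Omega\cap V$, and $R(x,o)\ge d(o)$. Hence
\[
2(x\mid y)_o=\log\frac{R(x,o)R(y,o)}{d(o)R(x,y)}=-\log R(x,y)+O(1).
\]
Given a chain in $\Omega\cap V$, put $R=\max_jR(x_{j-1},x_j)$ and $H=N^MR$. We
must show that $R(x_0,x_N)\le CH$. By boundedness we may assume that $H$ is
small.

Join consecutive points by unit-speed geodesics. By \eqref{eq:tent}, all of
them stay within Euclidean distance $CNR^{1/M}=CH^{1/M}$ of $x_0$. Put
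$\nn=\nu(x_0)$. At a point $z=\gamma(t)$ of one of these geodesics, define $A$
by $(T_M(A)-1)d(z)=H/2$. Apply Lemma~\ref{lem:lift} with $\theta=\frac12$ and
$v=\pm\gamma'(t)$. Since $k$ is a norm, we obtain
\[
k(z+H\nn;\gamma'(t))\le2/A\le C(d(z)/H)^{1/M}.
\]
By \eqref{eq:tent}, each translated geodesic has length at most
$C(R/H)^{1/M}=C/N$. So $K(x_0+H\nn,x_N+H\nn)\le C$. Also
$K(x_N+H\nn,x_N+H\nu(x_N))\le1$ when $V$ is small. Applying \eqref{eq:normal}
at $x_0$ and $x_N$ gives $R(x_0,x_N)\le CH$.

For the tube, fix a small $Y>0$ and take $x_j=(N^{-M},ijY/N)$ with $N$ large.
These points have the same boundary distance. By \eqref{eq:tube},
$K(x_{j-1},x_j)=f(Y)$, while $K(x_0,x_N)=f(NY)=M\log N+O(1)$. Thus
\[
(x_0\mid x_N)_o=\min_j(x_{j-1}\mid x_j)_o-\tfrac M2\log N+O(1),
\]
and no $\kappa<-4/M^2$ is admissible.
\end{proof}

\end{document}
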